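\documentclass[11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\paths}{\mathcal{P}}
\newcommand{\Area}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cat}{Cat}

\title[Complete functions and binary forests]{Complete functions in Jucys-Murphy elements and binary forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V. F\'eray showed that the subleading coefficient of the orthogonal Weingarten function is a total area under Dyck paths, which settled a conjecture of S. Matsumoto.
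His proof goes through an induction relation in the Hecke algebra of $(S_{2n},H_n)$.
We give a direct proof which needs neither this relation nor any property of the Hecke algebra: both sides count binary forests with one mark.
Our only tool is a rule for multiplying a matching by a transposition.
The same rule gives one short proof of F\'eray's two induction relations, and hence of M. Lassalle's.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A. Jucys \cite{Jucys} proved that symmetric functions of the elements $J_i=\sum_{j<i}(j\ i)$ are central in $\Z[S_n]$.
For the complete function $h_k$, let $a^k_\mu$ be the coefficient of a permutation of cycle-type $\mu$ in $h_k(J_1,\dots,J_n)$.
P. Zinn-Justin \cite{ZJ} and S. Matsumoto \cite{Mat} developed a parallel theory for the odd-indexed Jucys-Murphy elements of $S_{2n}$.
It leads to numbers $b^k_\mu$, indexed by the double cosets of the hyperoctahedral group $H_n$.

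Both families arise in matrix integration \cite{MN,Mat}.
For instance, the orthogonal Weingarten function in large dimension $N$ has the expansion $\sum_k(-1)^k b^k_\mu N^{-n-k}$.
Its first non-zero term has $k=|\mu|-\ell(\mu)$ and its coefficient is a product of Catalan numbers.
Matsumoto conjectured the value of the next term when $\mu$ is a hook.

\subsection{Previous and new results}
M. Lassalle \cite{Las} found induction relations for the $a^k_\mu$.
V. F\'eray \cite{Fer} refined them, extended them to the $b^k_\mu$ (Theorem~\ref{ThmInd} below), and used this to prove the theorem which is our main concern: for every $\mu$, the subleading coefficient is a total area under Dyck paths (Theorem~\ref{ThmSub}).

His proof, which is the only one we know, has several layers.
The invariance theorem of Zinn-Justin and Matsumoto is used to obtain the induction relation.
This relation and the formula for the leading term give a recursion for the subleading term.
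Two lemmas describe the area under concatenation and under first return, and a double induction compares the two sides.

Our proof uses none of these intermediate results.
The subleading coefficient counts certain walks on matchings.
In these walks, monotonicity dictates which loop is modified at each step, and the available moves depend only on the size of that loop.
A walk is therefore just a binary forest with one mark.
Marked forests in turn count the unit triangles under Dyck paths.
The argument is bijective, and it shows why an area appears.

We also prove the induction relations, together with the invariance theorem on which they rest.
Here the gain is more modest.
The idea, to remove the first step of a walk, is F\'eray's, and for $S_n$ alone our argument is essentially his.
Working on matchings makes his two relations a single statement and removes the coset computations from the second one.

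Several ingredients come from earlier work.
The action on matchings is used in \cite{ZJ,Mat}.
The walks appear in \cite{MN} and in the work of B. Collins and S. Matsumoto \cite{CM}, who quote Theorem~\ref{ThmSub} from \cite{Fer}.
The division of moves into cuts, joins and twists is taken from \cite{Fer}.
The left-right symmetry in Lemma~\ref{LemArea} is also used there, to prove a recursion from \cite{MSV}.
Minimal monotone factorizations of a cycle are known to be Catalan objects \cite{GM} and have been encoded by trees \cite{Bel}.
Trees also enter the first orthogonal correction to transport moments in \cite{BK}.
We have not found the direct count of Section~\ref{SectSub} in the literature.

\subsection{Generalizations}
We treat the two families together by means of a parameter $\alpha\in\{1,2\}$.
Jack polynomials give a meaning to Theorem~\ref{ThmInd} for every $\alpha>0$.
This extension was conjectured in \cite{Fer} and proved by V. Bonzom, G. Chapuy and M. Do{\l}\k{e}ga \cite{BCD}, and X. Coulter and N. Do \cite{CD} gave a model for it by weighted walks on matchings.
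We do not consider it here.

\subsection{Organization of the paper}
Section~\ref{SectInd} introduces the walks and proves the induction relations.
Section~\ref{SectSub} computes the subleading term.
It depends only on paragraphs~\ref{SubsectDef} and~\ref{SubsectMoves}.

\section{Induction relations}\label{SectInd}

\subsection{Definitions and notations}\label{SubsectDef}
Let $X_n=\{1,\bar1,\dots,n,\bar n\}$, with $\bar{\bar\imath}=i$.
The \emph{index} of both $i$ and $\bar\imath$ is $i$.
Put $I_n=\{1,\dots,n\}$ if $\alpha=1$, and $I_n=X_n$ if $\alpha=2$.
Let $G_n$ be the group of permutations of $X_n$ which preserve $I_n$, and define
\[ J_t=\sum_{j\in I_{t-1}}(j\ t)\ \in\Z[G_n] \qquad (1\le t\le n).\]
These are the usual Jucys-Murphy elements for $\alpha=1$ and the odd-indexed ones for $\alpha=2$.
They commute, because $J_t$ commutes with all permutations of $I_{t-1}$.

Let $E$ be the perfect matching of $X_n$ with pairs $\{i,\bar\imath\}$.
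Let $\M_n$ be its orbit under $G_n$ and $H_n$ its stabilizer.
For $\alpha=2$, the set $\M_n$ contains all perfect matchings and $H_n$ is the hyperoctahedral group.
For $\alpha=1$, it contains those which pair barred with unbarred points.

Given $M\in\M_n$, draw $E$ with solid edges and $M$ with dashed edges.
The resulting graph is a union of cycles, called \emph{loops}.
The \emph{size} of a loop is its number of solid edges, and the \emph{type} of $M$ is the partition of $n$ formed by these sizes.
The word $(x_1\,x_2\cdots x_m)$ denotes the loop which visits
\[x_1,\ \bar x_1,\ x_2,\ \bar x_2,\ \dots,\ x_m,\ \bar x_m\]
in this order.
Each point of a loop is the first letter of exactly one word for that loop.
If $\alpha=1$ and the first letter is unbarred, all letters are unbarred.

Let $w_k(M)$ be the coefficient of $M$ in $h_k(J_1,\dots,J_n)E$.
\begin{itemize}
\item If $\alpha=1$, the map $\sigma\mapsto\sigma E$ is a bijection from $S_n$ to $\M_n$, and the loops of $\sigma E$ are the cycles of $\sigma$.
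So $w_k(\sigma E)$ is the coefficient of $\sigma$ in $h_k(J_1,\dots,J_n)$.
This is the definition of $a^k_\mu$, where $\mu$ is the type of $\sigma E$.
\item If $\alpha=2$, then $\tau E=\sigma E$ means $\tau\in\sigma H_n$.
So $w_k(\sigma E)$ is the coefficient of $\sigma$ in $h_k(J_1,\dots,J_n)\sum_{g\in H_n}g$.
This is the definition of $b^k_\mu$, where $\mu$ is the type of $\sigma E$, also called the coset-type of $\sigma$.
\end{itemize}

A \emph{walk} of length $k$ from $M$ is a sequence of transpositions
\[(j_1\ t_1),\dots,(j_k\ t_k),\qquad n\ge t_1\ge\dots\ge t_k,\quad j_i\in I_{t_i-1},\]
which, applied in this order, take $M$ to $E$.
Since $h_k(J_1,\dots,J_n)$ is the sum of the products $J_{t_1}\cdots J_{t_k}$ with $t_1\ge\dots\ge t_k$, \emph{the number of walks of length $k$ from $M$ is $w_k(M)$.}

\subsection{Multiplication by a transposition}\label{SubsectMoves}
Below, $A$ and $B$ are possibly empty words, and $B^*$ is $B$ read backwards with each letter $x$ replaced by $\bar x$.

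\begin{lemma}\label{LemMoves}
For $j\in I_{t-1}$, the transposition $(j\ t)$ acts on the loops through $t$ and $j$ in one of the following ways, and it leaves the other loops unchanged:
\begin{align*}
\text{cut:}&& (t\,A\,j\,B)&\longmapsto (t\,A)(j\,B),\\
\text{join:}&& (t\,A)(j\,B)&\longmapsto (t\,A\,j\,B),\\
\text{twist:}&& (t\,A\,\bar\jmath\,B)&\longmapsto (t\,A\,\bar\jmath\,B^*).
\end{align*}
If $t$ is the largest index in a loop of size $m$, the points $j\in I_{t-1}$ of this loop give $(\alpha-1)(m-1)$ twists, and one cut for each ordered pair of sizes $(r,s)$ with $r+s=m$ and $r,s\ge1$.
\end{lemma}

\begin{proof}
The transposition exchanges the ends $t$ and $j$ of the dashed edges at these points.
In the first case, this closes each of $tA$ and $jB$ on itself, and the second case is the inverse operation.
In the third case, these edges attach the stretch $B$ to $j$ and to $t$, so $B$ is reattached in the opposite direction (nothing changes if $B$ is empty).

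For the last claim, write the loop as $(t\,x_2\cdots x_m)$.
The choice $j=x_{r+1}$ is the cut with sizes $(r,m-r)$.
The choices $j=\bar x_{q+1}$, for $1\le q\le m-1$, are twists, and they are allowed exactly when $\alpha=2$.
\end{proof}

\subsection{A common proof of the relations}
The following fact is due to Jucys for $\alpha=1$, and to Zinn-Justin and Matsumoto for $\alpha=2$.
We include a version of their proof.

\begin{proposition}\label{PropInv}
The number $w_k(M)$ depends only on $k$ and on the type of $M$.
\end{proposition}

\begin{proof}
Two matchings of the same type lie in the same $H_n$-orbit: write their loops as words with letters in $I_n$, and send letter to letter, compatibly with the bars.
So we must show that $h_k(J_1,\dots,J_n)E$ is $H_n$-invariant.

The $x\in\Z[G_n]$ such that $xE$ is invariant form a subring.
Indeed, if $yE$ is invariant, then $gE\mapsto gyE$ defines a $G_n$-equivariant linear map, which sends $xE$ to $xyE$.
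Hence it is enough to treat the elementary functions $e_k$, which count walks with $t_1>\dots>t_k$.

Such a walk never moves $\bar n$, and only its first step can move $n$.
If $(n)$ is a loop of $M$, no step moves $n$.
Otherwise the first step must be the cut $(n\,j\,B)\mapsto(n)(j\,B)$.
By induction on $n$, a matching with $\ell$ loops has exactly one such walk, and its length is $n-\ell$.
Thus $e_k(J_1,\dots,J_n)E$ is the sum of the matchings with $n-k$ loops, which is invariant.
\end{proof}

We write $w^k_\mu$ for the common value, so that $w^k_\mu=a^k_\mu$ if $\alpha=1$ and $w^k_\mu=b^k_\mu$ if $\alpha=2$.
The symbols $\cup$ and $\setminus$ add and remove parts of a partition.

\begin{theorem}[F\'eray]\label{ThmInd}
Let $\alpha\in\{1,2\}$, let $\rho$ be a partition and let $k,m\ge1$. Then
\begin{multline*}
w^k_{\rho\cup(m)}=\delta_{m,1}\,w^k_\rho
+\alpha\sum_{i=1}^{\ell(\rho)}\rho_i\,w^{k-1}_{\rho\setminus(\rho_i)\cup(\rho_i+m)}\\
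+\sum_{\substack{r+s=m\\ r,s\ge1}}w^{k-1}_{\rho\cup(r,s)}
+(\alpha-1)(m-1)\,w^{k-1}_{\rho\cup(m)}.
\end{multline*}
\end{theorem}

\begin{proof}
Take $M$ of type $\rho\cup(m)$ with $n$ in a loop of size $m$.
Walks which never move $n$ exist only if $m=1$, and they give the first term.
Any other walk is a step $(j\ n)$ followed by an arbitrary walk of length $k-1$.
Another loop of size $\rho_i$ contains $\alpha\rho_i$ points of $I_{n-1}$.
So, by Lemma~\ref{LemMoves}, the joins, the cuts and the twists give the three remaining terms.
\end{proof}

\begin{remark}
Lassalle's two relations follow by taking $\alpha=1$.
The first is the case $m=1$.
For the second, replace $(\rho,m)$ by $(\rho\setminus(\rho_i),\rho_i+1)$, multiply by $\rho_i$ and sum over $i$.
\end{remark}

\section{Subleading term}\label{SectSub}

From now on $\alpha=2$, and $\mu$ is a partition of $n$ with $\ell$ parts.

\subsection{Area of Dyck paths}
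Dyck paths have steps $U=(1,1)$ and $D=(1,-1)$.
Let $\paths_{\mu-\one}$ be the set of concatenations of $\ell$ Dyck paths, of which the $i$-th has $2(\mu_i-1)$ steps.
Let $\Area_{\mu-\one}$ be the sum of the areas under all these paths.

Let $\F_\mu$ be the set of \emph{forests} $(T_1,\dots,T_\ell)$, where $T_i$ is a binary tree with $\mu_i$ leaves.
Each internal vertex $v$ has a left and a right subtree, and we denote their numbers of leaves by $r_v$ and $s_v$.
Sums over $v\in F$ run over the internal vertices of $F$.

\begin{lemma}\label{LemArea}
One has $\displaystyle \Area_{\mu-\one}=\sum_{F\in\F_\mu}\sum_{v\in F}(r_v+s_v-1)$.
\end{lemma}

\begin{proof}
We use the classical bijection $P:\F_\mu\to\paths_{\mu-\one}$.
A leaf gives the empty path, a tree with subtrees $L$ and $R$ gives $U\,P(L)\,D\,P(R)$, and a forest gives the concatenation of the paths of its trees.
The steps $U$ and $D$ created by $v$ bound a horizontal strip of height $1$, with bases $2r_v$ and $2r_v-2$.
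These strips tile the region under the path, so its area is $\sum_v(2r_v-1)$.
Reflecting every tree is an involution of $\F_\mu$ which exchanges $r_v$ and $s_v$.
In the sum over all forests, we may therefore replace $2r_v$ by $r_v+s_v$.
\end{proof}

\subsection{A direct proof of F\'eray's formula}

\begin{theorem}[F\'eray]\label{ThmSub}
For every partition $\mu$,
\[ b_\mu^{|\mu|-\ell(\mu)+1}=\Area_{\mu-\one}.\]
\end{theorem}

\begin{proof}
Let $M$ be any matching of type $\mu$.
A walk from $M$ takes the number of loops from $\ell$ to $n$, so it has $n-\ell$ more cuts than joins.
Its length is thus
\begin{equation}\label{EqLength}
n-\ell+\#\{\text{twists}\}+2\,\#\{\text{joins}\}.
\end{equation}
We must therefore count the walks with no join and exactly one twist.

In a walk without joins, each step $(j\ t)$ obeys the following rule: \emph{$t$ is the largest index which is not in a loop of size $1$.}
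Indeed, points of index larger than $t$ will never move again, so they already form loops of size $1$.
And $t$ is not in such a loop, since the step would then be a join.
Conversely, cuts and twists which obey this rule have weakly decreasing $t$, because they never touch a loop of size $1$.

So at each stage the loop to be modified is imposed.
If its size is $m$, Lemma~\ref{LemMoves} gives a free choice between one cut for each $(r,s)$ with $r+s=m$, and twists numbered $q=1,\dots,m-1$.
A twist does not change the set of points of the loop, so the same loop is modified at the next step.

Number the loops of $M$ so that the $i$-th has size $\mu_i$, and take them as roots.
Record each cut $(t\,A\,j\,B)\mapsto(t\,A)(j\,B)$ as an internal vertex with left child $(t\,A)$ and right child $(j\,B)$.
This produces a forest $F\in\F_\mu$.
Record the twist by its number $q$ and by the vertex $v$ of the cut which follows it.
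The twisted loop has size $r_v+s_v$, so we obtain a triple
\begin{equation}\label{EqTriple}
(F,v,q),\qquad F\in\F_\mu,\quad v\in F,\quad 1\le q\le r_v+s_v-1.
\end{equation}
Every such triple comes from exactly one walk.
Indeed, at each stage the imposed loop corresponds to a vertex $u$ of $F$.
One must cut it with sizes $(r_u,s_u)$, after applying twist number $q$ if $u=v$.
By Lemma~\ref{LemArea}, the number of triples is $\Area_{\mu-\one}$.
\end{proof}

\begin{example}
The walk
\[(3\,1\,2)\xrightarrow{(\bar1\ 3)}(3\,1\,\bar2)\xrightarrow{(1\ 3)}(3)(2\,\bar1)\xrightarrow{(\bar1\ 2)}(3)(2)(\bar1)\]
corresponds to the tree with three leaves whose left subtree is a leaf, with the mark $q=1$ at the root.
Each of the two trees with three leaves admits $2+1$ marks, so $b^3_{(3)}=6$.
The paths $UDUD$ and $UUDD$ have areas $2$ and $4$.
\end{example}

\begin{remark}
The last step can also be made bijective.
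The strip of $v$ consists of $r_v$ triangles pointing up and $r_v-1$ pointing down, all of area $1$.
Given a triple \eqref{EqTriple} with $q\le r_v$, mark the $q$-th triangle pointing up.
If $q>r_v$, exchange the two subtrees of $v$.
Its new strip has $s_v-1$ triangles pointing down, and we mark the $(q-r_v)$-th.
The walks are then in bijection with the paths of $\paths_{\mu-\one}$ having one marked triangle beneath them.
\end{remark}

\begin{remark}
The same proof gives the leading term.
By \eqref{EqLength}, there is no walk shorter than $n-\ell$, and those of length $n-\ell$ consist of cuts.
They correspond to unmarked forests, so $b^{n-\ell}_\mu=|\F_\mu|=\prod_i\Cat_{\mu_i-1}$, where $\Cat_k=\frac1{k+1}\binom{2k}{k}$.
\end{remark}

Finally, we recover the closed form, which is obtained in \cite{Fer} from the area formula of \cite{MSV}.
For hooks, it is the value conjectured by Matsumoto.

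\begin{corollary}
For every partition $\mu$,
\[ b_\mu^{|\mu|-\ell(\mu)+1}=\sum_{i=1}^{\ell(\mu)}\left(4^{\mu_i-1}-\binom{2\mu_i-1}{\mu_i-1}\right)\prod_{j\ne i}\Cat_{\mu_j-1}.\]
\end{corollary}

\begin{proof}
In \eqref{EqTriple}, one tree carries the mark and the others are arbitrary.
Let $C(x)=\frac12(1-\sqrt{1-4x})$ count binary trees by leaves.
A marked tree consists of the subtree at $v$ with its number $q$, counted by $xC'-C$, and of a tree with a distinguished leaf on which it is grafted, counted by $C'$.
The product of these two series is
\[\frac{x}{1-4x}-\frac12\left(\frac1{\sqrt{1-4x}}-1\right)=\sum_{m\ge1}\left(4^{m-1}-\binom{2m-1}{m-1}\right)x^m.\qedhere\]
\end{proof}

\end{document}
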